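\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title[Categories which realise all groups]{The permutational categories which realise all finite or all countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a permutational category with a countable parent group $\Gamma$ realises every countable group as the automorphism group of a connected object if and only if $\Gamma$ has a non-abelian free subgroup. Each countable group is then realised by $2^{\aleph_0}$ objects, and there is a corresponding theorem for every infinite cardinality. In particular, this proves a conjecture of Jones on maps and hypermaps of any hyperbolic type. We also show that, for arbitrary $\Gamma$, every finite group is realised by a finite connected object if and only if every finite group is a quotient of a subgroup of finite index in $\Gamma$.
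\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{intro}

Frucht's theorem~\cite{Fru}, that all finite groups occur as automorphism groups of finite graphs, has counterparts for many other kinds of structure. Those closest to this paper are due to Greenberg~\cite{Gre} for Riemann surfaces (see also Winkelmann~\cite{Win} and Allcock~\cite{All} for countable groups), to Cori and Mach\`\i~\cite{CoMa} for oriented maps and hypermaps, and to Belolipetsky and Lubotzky~\cite{BeLu} for compact hyperbolic manifolds.

Jones~\cite{Jon} studied this question for {\em permutational categories\/} $\mathfrak C$, whose objects are the permutation representations of a {\em parent group\/} $\Gamma$. A connected object $\mathcal O$ is determined by a point-stabiliser $M\le\Gamma$, and
\begin{equation}\label{auto}
\Aut_{\mathfrak C}(\mathcal O)\cong N_\Gamma(M)/M
\end{equation}
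(see~\cite[Theorem~1]{Jon}). We say that $\mathcal O$, or $M$, {\em realises\/} this group. In Jones's terminology, $\mathfrak C$ and $\Gamma$ have the {\em countable automorphism realisation property\/} (CARP) if every countable group is realised by a connected object. They have the {\em finite\/} property (FARP) if every finite group is realised by a finite connected object, and the {\em strong\/} property (SARP) if both hold.

The main theorem of~\cite{Jon} concerns the triangle groups $\Delta(p,q,r)$ and the extended triangle groups $\Delta[p,q,r]$ of hyperbolic type, which are the parent groups for oriented hypermaps and for all hypermaps of type $(p,q,r)$. It gives the FARP for all of them, and the CARP when one of the periods $p,q,r$ is infinite, with respectively $\aleph_0$ and $2^{\aleph_0}$ objects for each group. Jones conjectured that the hypothesis of an infinite period is unnecessary~\cite[Conjecture~4]{Jon}, and he proved this when one period is even, a second is divisible by $3$, and the third is at least $7$. We will prove the conjecture as a special case of the following characterisation.

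\begin{theo}\label{main}
Let $\mathfrak C$ be a permutational category with parent group $\Gamma$.
\vskip2pt
{\rm(a)} $\mathfrak C$ has the FARP if and only if every finite group is a quotient of a subgroup of finite index in $\Gamma$.
\vskip2pt
{\rm(b)} If $\Gamma$ is countable, then $\mathfrak C$ has the CARP if and only if $\Gamma$ has a non-abelian free subgroup. More generally, if $\Gamma$ has infinite cardinality $\kappa$, then every group of order at most $\kappa$ is realised by a connected object if and only if $\Gamma$ has a free subgroup of rank $\kappa$.
\vskip2pt
{\rm(c)} Under the condition in {\rm(a)}, each finite group is realised by infinitely many non-isomorphic finite connected objects. Under the condition in {\rm(b)}, each group of order at most $\kappa$ is realised by $2^{\kappa}$ non-isomorphic connected objects.
\end{theo}

Neither $\kappa$ nor $2^\kappa$ can be increased, since the groups in (\ref{auto}) have order at most $\kappa$, and $\Gamma$ has at most $2^\kappa$ subgroups. For hypermaps the method gives more than was conjectured: it controls the valencies, and also the isometries of the underlying surface. We call a hypermap of type $(p,q,r)$ {\em uniform\/} if it has no boundary and its hypervertices, hyperedges and hyperfaces have valencies exactly $p$, $q$ and $r$.

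\begin{theo}\label{hypermaps}
Let $p,q,r\in\mathbb N\cup\{\infty\}$ satisfy $p^{-1}+q^{-1}+r^{-1}<1$, and let $A$ be a countable group. There are $2^{\aleph_0}$ uniform hypermaps of type $(p,q,r)$, on mutually non-isometric hyperbolic surfaces, each with an automorphism group which is isomorphic to $A$ and is the full isometry group of its surface. The surfaces can be chosen to be orientable, with no orientation-reversing isometries, or to be non-orientable. In particular, $\Delta(p,q,r)$ and $\Delta[p,q,r]$ have the SARP.
\end{theo}

Part~(a) of Theorem~\ref{main} comes from a result about finite groups. Recall that a {\em section\/} of a group is a quotient of one of its subgroups.

\begin{theo}\label{finite}
For each finite group $A$ there is an integer $n_0$ such that, if $n\ge n_0$, every finite group $G$ with a section isomorphic to $\Alt(n)$ has a subgroup $M$ of index at least $n$ with $N_G(M)/M\cong A$.
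\end{theo}

Earlier work gives sufficient conditions for these properties. Belolipetsky and Lubotzky~\cite{BeLu} proved the FARP for finitely generated groups in which a subgroup of finite index maps onto a non-abelian free group, and Jones~\cite{Jon} proved the SARP for groups which themselves map onto one. Bottinelli, Grave de Peralta and Kolpakov~\cite{BGK} realised all finite groups by free subgroups of finite index in free products of cyclic groups, other than $C_2*C_2$. Ca\~nas, Hidalgo, Turiel and Viruel~\cite{CHTV} realised all countable groups by possibly non-compact dessins, without prescribing the type. Poto\v cnik~\cite{Pot} has recently solved the related problem of prescribing the normaliser $N_\Gamma(M)$ for finite hypermaps of hyperbolic type. Entin and Tsang~\cite{ET} showed that each finite group has the form $N_G(M)/M$ in all sufficiently large symmetric and alternating groups $G$. Theorem~\ref{finite} extends their result, and its proof uses that result together with the classification of finite simple groups. Theorems~\ref{main}(b) and~\ref{hypermaps} do not depend on the classification.

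In~\cite{Jon} the normaliser of $M$ is a maximal subgroup of $\Gamma$, chosen in advance. In our proof of Theorem~\ref{main}(b) it need not be maximal, and it is built together with $M$ by a diagonal argument which deals with the elements of $\Gamma$ one at a time. An element which cannot be kept out of the normaliser turns out to induce an inner automorphism of a free section of $\Gamma$, and we arrange beforehand that the centraliser of this section lies in $M$. The ideas of absorbing a centraliser, and of recognising inner automorphisms of a free group by the subgroups they preserve, both appear in~\cite{BeLu} in the setting of subgroups of finite index. The hypothesis in (b) is also that of a theorem of Andretta, Camerlo and Hjorth~\cite{ACH}, that conjugacy of subgroups in such a countable group has maximal Borel complexity.

After some preparation in \S\ref{permcats} and \S\ref{prelim}, we treat the FARP in \S\ref{FARP}, the CARP in \S\ref{CARP} and hypermaps in \S\ref{triangle}. Other consequences are given in \S\ref{further}.

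%%%%%%%%%%%%%%%%%%%%%%%%

\section{Permutational categories}\label{permcats}

We summarise what is needed from~\cite{Jon16, Jon}. The connected objects of a permutational category are the transitive representations of its parent group $\Gamma$. Their isomorphism classes correspond to the conjugacy classes of subgroups $M\le\Gamma$, and an object is finite when $M$ has finite index. By (\ref{auto}), Theorem~\ref{main} is therefore a statement about the subgroups of $\Gamma$. There are two main examples.

\smallskip

\noindent{\bf 1.} Hypermaps of type $(p,q,r)$ have the parent group
\[\Delta[p,q,r]=\langle R_0,R_1,R_2\mid R_i^2=(R_1R_2)^p=(R_2R_0)^q=(R_0R_1)^r=1\rangle,\]
where relations with exponent $\infty$ are omitted. Oriented hypermaps of this type have as their parent group the even subgroup $\Delta(p,q,r)$, and maps are the case $q=2$.

Suppose that $p^{-1}+q^{-1}+r^{-1}<1$. Then $\Delta[p,q,r]$ is a non-elementary discrete group of isometries of the hyperbolic plane $\mathbb H$, generated by the reflections $R_i$, and the hypermap corresponding to $M$ lies on $\mathbb H/M$. If every non-identity element of $M$ is a translation along a geodesic or a glide-reflection, then this hypermap is uniform, and $\mathbb H/M$ is a complete hyperbolic surface with isometry group $N_{{\rm Isom}(\mathbb H)}(M)/M$. This surface is orientable if and only if $M\le\Delta(p,q,r)$.

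\smallskip

\noindent{\bf 2.} The coverings of a connected manifold or CW complex have its fundamental group as their parent group, and their automorphisms are the covering transformations.

%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminary results}\label{prelim}

We write $u^g=g^{-1}ug$. The following observation, used in~\cite[Lemma~5]{Jon}, is immediate from the correspondence theorem.

\begin{lemm}\label{epi}
If $\theta:\Gamma\to G$ is an epimorphism and $R\le G$, then $M=\theta^{-1}(R)$ satisfies $N_\Gamma(M)/M\cong N_G(R)/R$ and $|\Gamma:M|=|G:R|$. \qed
\end{lemm}

For the FARP we need a bound on the alternating sections of linear groups. Much better bounds are known, but a crude one will suffice.

\begin{lemm}\label{linear}
If $\Alt(n)$ is a section of ${\rm GL}_d(q)$, where $d\ge2$, then $n<16d^2$.
\end{lemm}

\begin{proof}
By Bertrand's postulate there are two primes $l$ with $d<l\le4d$. Choose one which does not divide $q$; it is odd. Over the algebraic closure of $\mathbb F_q$, an $l$-subgroup of ${\rm GL}_d(q)$ is completely reducible, and the degrees of its irreducible constituents are powers of $l$. Since $l>d$ these degrees equal $1$, so the subgroup is abelian. Thus all sections of ${\rm GL}_d(q)$ have abelian Sylow $l$-subgroups. Since $\Alt(l^2)$ contains $C_l\wr C_l$, it follows that $n<l^2\le16d^2$.
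\end{proof}

For the CARP we need two lemmas about free groups. Let $F$ be a non-abelian free subgroup of a group $\Gamma$. We call a subgroup $K\le\Gamma$ {\em adapted\/} to $F$ if $F$ normalises $K$, $K\cap F=1$, and $KF/K$ has trivial centraliser in $N_\Gamma(K)/K$. For instance, $K=1$ is adapted to $F$ when $C_\Gamma(F)=1$.

\begin{lemm}\label{adapted}
For every non-abelian free subgroup $F$ of $\Gamma$ there is a subgroup of $\Gamma$ adapted to $F$.
\end{lemm}

\begin{proof}
By Zorn's Lemma there is a subgroup $K$ which is maximal subject to being normalised by $F$ and meeting $F$ trivially. Let $C/K$ be the centraliser of $KF/K$ in $N_\Gamma(K)/K$. Then $F$ normalises $C$. If $f\in C\cap F$ then $[f,F]\subseteq K\cap F=1$, so $f=1$ since $F$ has trivial centre. By maximality, $C=K$.
\end{proof}

Now let $X$ be a basis of $F$, and let $Y\subseteq X$. We call $y\in F$ {\em fresh\/} for $Y$ if $y=xw$ for some $x\in X\setminus Y$ and $w\in\langle X\setminus\{x\}\rangle$. Replacing $x$ with $y$ then gives another basis of $F$ containing $Y$, so for each $H\le\langle Y\rangle$ we have
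\begin{equation}\label{fresh}
\langle H,y\rangle=H*\langle y\rangle\quad\hbox{and}\quad\langle H,y\rangle\cap\langle Y\rangle=H.
\end{equation}

\begin{lemm}\label{inner}
Suppose that $X\setminus Y$ is infinite and $H\le\langle Y\rangle$. If an automorphism $\alpha$ of $F$ maps $H$ onto itself, and maps $\langle H,y\rangle$ onto itself for every $y$ which is fresh for $Y$, then $\alpha$ is conjugation by an element of $H$.
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{doublecoset}
\alpha(y)\in Hy^{\pm1}H\quad\hbox{for every fresh }y.
\end{equation}
By (\ref{fresh}), $y$ and a basis of $H$ together form a basis of $\langle H,y\rangle$, and we consider reduced words in this basis. Since $\alpha(y)\notin H$ we have $\alpha(y)\in HzH$ for some reduced word $z$ which begins and ends with $y^{\pm1}$. For each $k\ne0$ the reduced form of $z^k$ also begins and ends with $y^{\pm1}$, and it is at least as long as $z$. Now $\langle H,z\rangle=\alpha(\langle H,y\rangle)$ contains $y$, so
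\[y=h_0z^{k_1}h_1\cdots z^{k_s}h_s,\]
where $s\ge1$, each $k_i\ne0$, each $h_i\in H$, and $h_i\ne1$ for $0<i<s$. There is no cancellation between the reduced forms of these factors, so $z$ has length $1$. This proves (\ref{doublecoset}).

From now on we use reduced words in $X$. Each $x\in X\setminus Y$ is fresh, so $\alpha(x)=a_xx^{e_x}b_x$ with $a_x,b_x\in H$ and $e_x=\pm1$. If $x$ and $x'$ are distinct elements of $X\setminus Y$ then $xx'$ is fresh, so
\[a_x\,x^{e_x}\,b_xa_{x'}\,(x')^{e_{x'}}\,b_{x'}\in H(xx')^{\pm1}H.\]
Elements of $H$ involve neither $x$ nor $x'$, and on the left $x$ occurs before $x'$. The exponent on the right must therefore be $+1$, giving $e_x=e_{x'}=1$ and $b_xa_{x'}=1$. Since $X\setminus Y$ has at least three elements, it follows that there is some $a\in H$ with $a_x=a$ and $b_x=a^{-1}$ for all $x\in X\setminus Y$.

The automorphism $\beta:f\mapsto a^{-1}\alpha(f)a$ thus fixes each element of $X\setminus Y$, and it also satisfies (\ref{doublecoset}). Given $t\in Y$, choose distinct $x,x'\in X\setminus Y$ which do not occur in $\beta(t)$. Since $xtx'$ is fresh,
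\[x\beta(t)x'=\beta(xtx')\in H(xtx')^{\pm1}H.\]
The exponent is again $+1$, and comparing the subwords between $x$ and $x'$ gives $\beta(t)=t$. Hence $\beta$ is the identity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{The FARP for arbitrary parent groups}\label{FARP}

Here we prove Theorem~\ref{finite}, and deduce Theorem~\ref{main}(a) and the first part of Theorem~\ref{main}(c). We will use the following known results.

\begin{itemize}
\item For each finite group $A$ there exist $m\ge1$ and $R\le\Sym(m)$ such that $N_{\Sym(m)}(R)/R\cong A$ \cite[Theorem~1]{ET}.
\item Distinct {\em components\/} (subnormal quasisimple subgroups) of a finite group commute~\cite[\S31]{Asc}.
\item A non-abelian finite simple group is alternating, classical, exceptional of Lie type, or sporadic. The alternating and classical groups have solvable outer automorphism groups, each exceptional group is a section of some ${\rm GL}_{248}(q)$, and the sporadic groups have order less than $10^{54}$ (see~\cite[Ch.~5]{KL}).
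\end{itemize}

We also need some standard facts about classical groups~\cite[Ch.~2]{KL}. Let $V$ be a space of dimension $d$ over a finite field, carrying the zero form, a non-degenerate alternating or hermitian form, or a quadratic form with non-degenerate polarisation. Let $D(V)$ be the derived group of its isometry group. If $d\ge8$ then $D(V)$ is quasisimple and absolutely irreducible on $V$, and the simple classical groups of dimension $d$ are the quotients of these groups $D(V)$ by their scalar subgroups. If the form is non-zero, $V$ contains an orthogonal sum of at least $d/2-1$ hyperbolic planes.

\begin{lemm}\label{blocks}
Let $m\ge1$ and $d\ge8m+10$, and let $T$ be $\Alt(d)$ or a simple classical group of dimension $d$. Then $T$ has mutually commuting quasisimple subgroups $L_0,\ldots,L_m$, with product $E$, such that
\begin{enumerate}
\item[(i)] $|L_0|>|L_1|=\cdots=|L_m|$;
\item[(ii)] every permutation of $L_1,\ldots,L_m$ is induced by an element of $N_T(E)$;
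\item[(iii)] $C_T(E)$ is abelian.
\end{enumerate}
\end{lemm}

\begin{proof}
{\sl Case 1: $T=\Alt(d)$.} Partition the $d$ points into sets $\Omega_1,\ldots,\Omega_m$ of size $8$ and a set $\Omega_0$ of size at least $10$, and put $L_i=\Alt(\Omega_i)$. Then (i) is clear, (ii) holds because two sets of size $8$ can be interchanged by a product of eight transpositions, and $C_T(E)=1$.

\smallskip

\noindent{\sl Case 2: $T$ is classical, with natural module $V$.} If the form is non-zero, then since $d/2-1\ge4m+4$ we can choose mutually orthogonal subspaces $W_1,\ldots,W_{2m+2}$, each an orthogonal sum of two hyperbolic planes. If the form is zero, choose any $2m+2$ independent subspaces $W_j$ of dimension $4$. Put $V_i=W_{2i-1}\oplus W_{2i}$ for $i=1,\ldots,m$. Let $V_0$ be a complement of $V_1\oplus\cdots\oplus V_m$ containing $W_{2m+1}\oplus W_{2m+2}$, taking the orthogonal complement if the form is non-zero. Thus $\dim V_0\ge10$.

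Regard each $D(V_i)$ as a subgroup of $D(V)$, acting trivially on the other summands. It contains no scalars except $1$, so it maps isomorphically onto a subgroup $L_i$ of $T$. These subgroups are quasisimple and commute with each other. The irreducible group $D(V_0)$ contains a copy of $D(V_1)$ which is reducible on $V_0$, so (i) holds.

By identifying $W_1,\ldots,W_{2m}$ isometrically with a single space, we obtain an action of $\Sym(2m)$ on $V$ by isometries, permuting these subspaces and fixing $V_0$ pointwise. Its derived group $\Alt(2m)$ acts by elements of $D(V)$. Any two of $V_1,\ldots,V_m$ are interchanged by a double transposition, so (ii) holds.

Finally, suppose that the image of $c\in D(V)$ centralises $E$. Then $u\mapsto[c,u]$ is a homomorphism from the perfect group $D(V_i)$ to the scalars, so it is trivial. Hence $c$ commutes with $D(V_i)$, and preserves $[V,D(V_i)]=V_i$. By Schur's Lemma it acts as a scalar on each $V_i$, and this gives (iii).
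\end{proof}

\begin{lemm}\label{almostsimple}
Let $m$ and $T$ be as in Lemma~\ref{blocks}, and let $T\le Q\le\Aut(T)$. For each $R\le\Sym(m)$ there is a subgroup $J\le Q$, not containing $T$, such that $N_Q(J)/J\cong N_{\Sym(m)}(R)/R$.
\end{lemm}

\begin{proof}
Let $E=L_0\cdots L_m$ be given by Lemma~\ref{blocks}. The group $N_Q(E)$ permutes the components $L_i$ of $E$, fixing $L_0$ by (i). By (ii) this gives an epimorphism $\psi:N_Q(E)\to\Sym(m)$, whose kernel contains $E$. Define $J=\psi^{-1}(R)$. Since $L_1$ is subnormal in $J$, and is a proper non-trivial subgroup of the simple group $T$, we have $T\not\le J$.

Each $L_i$ is a component of $J$, so any other component of $J$ would lie in $C_Q(E)$. However, $C_Q(E)$ is solvable, by (iii) and the solvability of $Q/T$. Thus $E$ is the product of all the components of $J$, so $N_Q(J)\le N_Q(E)$. The result now follows by applying Lemma~\ref{epi} to $\psi$.
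\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Choose $m$ and $R\le\Sym(m)$ with $N_{\Sym(m)}(R)/R\cong A$, and put
\[d_0=\max\{248,\,8m+10\},\qquad n_0=16d_0^2.\]
Suppose that $\Alt(n)$ is a section of $G$, where $n\ge n_0$. Being simple, it is a section of some composition factor $T$ of $G$. Then $T$ is non-abelian, and it is too large to be sporadic. By Lemma~\ref{linear} it is neither exceptional nor classical of dimension at most $d_0$. It is therefore alternating of degree at least $n$ or classical of dimension greater than $d_0$, so Lemma~\ref{almostsimple} applies to it.

Some chief factor of $G$ is a direct power of $T$. By Lemma~\ref{epi} we may pass to a quotient of $G$, and assume that $G$ has a normal subgroup $T_1\times\cdots\times T_k$ with each $T_i\cong T$. Conjugation by $G$ permutes the factors $T_i$, and gives a homomorphism $\rho:N_G(T_1)\to\Aut(T_1)$ whose image $Q$ contains the inner automorphisms. Let $J\le Q$ be given by Lemma~\ref{almostsimple}, and put $M=\rho^{-1}(J)$.

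The subgroup $M$ contains $T_2,\ldots,T_k$, since they lie in $\ker\rho$, but it does not contain $T_1$. Hence $N_G(M)\le N_G(T_1)$, and Lemma~\ref{epi} gives
\[N_G(M)/M\cong N_Q(J)/J\cong A.\]
Finally, let $j=|T_1:T_1\cap M|$. Since $j>1$, the simple group $T_1$ embeds in $\Sym(j)$. Thus $j!\ge n!/2$, so $|G:M|\ge j\ge n$.
\end{proof}

Now suppose that every finite group is a quotient of a subgroup of finite index in $\Gamma$. For each $n$, take an epimorphism from such a subgroup onto $\Alt(n)$. The quotient of $\Gamma$ by the core of its kernel is a finite group with $\Alt(n)$ as a section. By Theorem~\ref{finite} and Lemma~\ref{epi}, each finite group $A$ is therefore realised by subgroups of arbitrarily large finite index in $\Gamma$, and hence by infinitely many non-isomorphic finite connected objects. Conversely, if a subgroup $M$ of finite index realises $A$, then $A$ is a quotient of $N_\Gamma(M)$, which has finite index. This proves Theorem~\ref{main}(a) and the first part of Theorem~\ref{main}(c).

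%%%%%%%%%%%%%%%%%%%%%%%%

\section{The CARP for groups with free subgroups}\label{CARP}

The rest of Theorem~\ref{main} will follow from the next result. The set $\Sigma$ is included for use in \S\ref{triangle}.

\begin{prop}\label{construction}
Let $F$ be a free subgroup of a group $\Gamma$, with a basis $X$ of infinite cardinality $\kappa$. Let $x_1,x_2\in X$ be distinct, and let $K$ be adapted to $F$. Let $\Sigma$ be a subset of $\Gamma$ and let $A$ be a group, both of cardinality at most $\kappa$. Then there are $2^\kappa$ subgroups $M$ containing $\langle K,x_1,x_2\rangle$, each of which is normal in a subgroup $N\le KF$ such that
\[N/M\cong A\quad\hbox{and}\quad\Sigma\cap N_\Gamma(M)\subseteq N.\]
\end{prop}

Put $P=KF$, and let $\pi:P\to F$ be the retraction with kernel $K$, so that $KS=\pi^{-1}(S)$ for each $S\le F$. We define a {\em stage\/} to be a triple $c=(Y,H,\phi)$, where $Y\subseteq X$, $H\le\langle Y\rangle$, and $\phi:H\to A$ is a homomorphism. It determines the subgroups
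\[M_c=K\ker\phi\quad\hbox{and}\quad N_c=KH,\]
with $M_c$ normal in $N_c$ and $N_c/M_c\cong\phi(H)$. A stage $c'=(Y',H',\phi')$ {\em extends\/} $c$ if
\[Y\subseteq Y',\qquad H'\cap\langle Y\rangle=H,\qquad\phi'|_H=\phi.\]
In this case $N_c\le N_{c'}$ and
\begin{equation}\label{permanent}
M_{c'}\cap K\langle Y\rangle=M_c.
\end{equation}
Extension is a transitive relation, and the union of a chain of stages is a stage which extends each of them.

We call an extension {\em finite\/} if $Y'\setminus Y$ is finite, and we will use two kinds of finite extension. Firstly, we can add finitely many elements of $X$ to $Y$, leaving $H$ and $\phi$ unchanged. Secondly, if $y$ is fresh for $Y$ and $a\in A$, we can add to $Y$ the letters occurring in $y$, replace $H$ with $\langle H,y\rangle$, and extend $\phi$ by sending $y$ to $a$. By (\ref{fresh}) this defines an extension of $c$, which we denote by $c[y,a]$.

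\begin{lemm}\label{step}
Let $c=(Y,H,\phi)$ be a stage with $X\setminus Y$ infinite, and let $g\in\Gamma$. Then either $g\in N_c$, or $c$ has a finite extension $c'$ such that $g$ does not normalise $M_{c''}$ for any extension $c''$ of $c'$.
\end{lemm}

\begin{proof}
{\sl Case 1: $g$ does not normalise $M_{c'}$ for some finite extension $c'=(Y',H',\phi')$ of $c$.} Then there exist $u\in M_{c'}$ and $e=\pm1$ such that $v:=g^{-e}ug^e\notin M_{c'}$. For every extension $c''$ of $c'$ we have $u\in M_{c''}$, so it is sufficient to ensure that $v\notin M_{c''}$. This is automatic if $v\notin P$. If $v\in P$, add to $Y'$ the letters occurring in $\pi(v)$. This does not change $M_{c'}$, and now $v\in K\langle Y'\rangle$, so (\ref{permanent}) gives $v\notin M_{c''}$.

\smallskip

\noindent{\sl Case 2: $g$ normalises $M_{c'}$ for every finite extension $c'$ of $c$.} Let $y$ be fresh for $Y$. The subgroups $M_{c[y,a]}$, for $a\in A$, all lie between $K$ and $K\langle H,y\rangle$. They generate $K\langle H,y\rangle$, since
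\[y\in M_{c[y,1]}\quad\hbox{and}\quad y^{-1}h\in M_{c[y,\phi(h)]}\;\hbox{ for each }h\in H.\]
Hence $g$ normalises $K\langle H,y\rangle$ for every fresh $y$.

The fresh elements generate $F$: given $w\in F$ we can choose $x\in X\setminus Y$ not occurring in $w$, and then $x$ and $xw$ are both fresh. Thus $g$ normalises $P$. If $x$ and $x'$ are distinct elements of $X\setminus Y$ then $\langle H,x\rangle\cap\langle H,x'\rangle=H$, so $g$ also normalises $KH$. It therefore normalises the core of $KH$ in $P$, and this core is $K$ because $H\cap H^x=1$.

It follows that $g$ induces an automorphism of $P/K\cong F$ which satisfies the hypotheses of Lemma~\ref{inner}. There is therefore some $h\in H$ such that the element $gh^{-1}$ of $N_\Gamma(K)$ centralises $P/K$. Since $K$ is adapted to $F$ we have $gh^{-1}\in K$, so $g\in KH=N_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{construction}]
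List the elements of $\Sigma\cup\{1\}$ as $g_i$ and those of $A$ as $a_i$, for ordinals $i<\kappa$, allowing repetitions. We define a stage $c_\sigma$ for each binary sequence $\sigma$ of length at most $\kappa$, by recursion on the length, so that $c_\sigma$ extends $c_\tau$ whenever $\tau$ is an initial segment of $\sigma$. For the empty sequence we take $Y=\{x_1,x_2\}$, $H=\langle x_1,x_2\rangle$ and the trivial homomorphism. At limit lengths we take unions.

At successor lengths we will use only finite extensions. Thus if $\sigma$ has length $i<\kappa$, the set $Y$ in $c_\sigma$ is finite when $i$ is finite, and has cardinality at most $|i|$ otherwise. In either case $|Y|<\kappa$, so $X\setminus Y$ is infinite. Starting with $c_\sigma$, we proceed as follows.
\begin{enumerate}
\item[(i)] If $g_i\notin N_{c_\sigma}$, pass to the finite extension given by Lemma~\ref{step} for $g_i$.
\item[(ii)] Choose a letter $x\in X$ outside the current set $Y$, and replace the current stage $c$ with $c[x,a_i]$.
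\item[(iii)] Choose a letter $x'\in X$ outside the new set $Y$. From the resulting stage $c$, form $c_{\sigma0}$ by adding $x'$ to $Y$ without changing $H$ or $\phi$, and put $c_{\sigma1}=c[x',1]$.
\end{enumerate}

For each $\sigma$ of length $\kappa$, let $M=M_{c_\sigma}$ and $N=N_{c_\sigma}$. By the choice of the initial stage, $M$ contains $\langle K,x_1,x_2\rangle$. By (i), each $g_i$ which normalises $M$ lies in $N$. By (ii), the homomorphism in $c_\sigma$ is onto, so $N/M\cong A$. If two sequences of length $\kappa$ first differ in position $i$, then by (\ref{permanent}) the letter $x'$ chosen in (iii) at that point lies in exactly one of their two subgroups $M$. We therefore obtain $2^\kappa$ distinct subgroups.
\end{proof}

Now let $\Gamma$ have infinite cardinality $\kappa$, and suppose that it has a free subgroup $F$ of rank $\kappa$. By Lemma~\ref{adapted} we can apply Proposition~\ref{construction}, with $\Sigma=\Gamma$, to any group $A$ of order at most $\kappa$. This gives $2^\kappa$ subgroups $M$ with $N_\Gamma(M)/M=N/M\cong A$. Each has at most $\kappa$ conjugates, so they lie in $2^\kappa$ conjugacy classes.

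Conversely, if $N_\Gamma(M)/M$ is free of rank $\kappa$, then any lift of a basis freely generates a free subgroup of rank $\kappa$ in $\Gamma$. Since every non-abelian free group contains one of rank $\aleph_0$, the statement for countable groups follows. This completes the proof of Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%

\section{The CARP for hyperbolic triangle groups}\label{triangle}

Hyperbolic triangle groups have non-abelian free subgroups, so Theorem~\ref{main}(b) already gives the CARP for them. To obtain Theorem~\ref{hypermaps} we apply Proposition~\ref{construction} to the larger group $I={\rm Isom}(\mathbb H)$.

\begin{proof}[Proof of Theorem~\ref{hypermaps}]
For the orientable case, let $u$ be a translation in $\Delta(p,q,r)$. For the non-orientable case, let $u$ be a glide-reflection in $\Delta[p,q,r]$. One exists, for otherwise every element of the coset $R_0\Delta(p,q,r)$ would be a reflection, so that $R_0$ would invert every element of $\Delta(p,q,r)$, and this group would be abelian.

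Since $\Delta(p,q,r)$ is non-elementary, it contains a translation $v$ whose axis has no endpoint in common with that of $u$. Replace $u$ and $v$ with sufficiently high odd powers. By the usual ping-pong argument they now freely generate a Schottky group, in which each non-identity element is a translation or a glide-reflection. The elements $x_j=v^{-j}uv^j$, for $j\ge1$, form a basis of a free subgroup $F$ of rank $\aleph_0$.

The discrete group $\langle x_1,x_2\rangle$ is non-elementary, so it contains three translations with distinct attracting fixed points on $\partial\mathbb H$. An isometry commuting with them fixes these three points, and is therefore the identity. Thus $\langle x_1,x_2\rangle$ has trivial centraliser in $I$. It follows that $K=1$ is adapted to $F$ in $I$. It also follows that each $g\in I$ is determined by the pair $(x_1^g,x_2^g)$, so that the set
\[\Sigma=\{g\in I\mid x_1^g,\,x_2^g\in F\}\]
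is countable.

Proposition~\ref{construction} now gives $2^{\aleph_0}$ subgroups $M$, with $\langle x_1,x_2\rangle\le M\le N\le F$. Any $g\in I$ such that $M^g\le F$ lies in $\Sigma$. This has two consequences. Firstly, each $M$ is conjugate in $I$ to only countably many of the others, so there are $2^{\aleph_0}$ mutually non-isometric surfaces $\mathbb H/M$. Secondly,
\[N_I(M)=N\le F\le\Delta[p,q,r].\]
By \S\ref{permcats}, the hypermap corresponding to $M$ is uniform, and its automorphism group $N/M\cong A$ is the isometry group of $\mathbb H/M$.

If $u$ is a glide-reflection then so is the element $x_1$ of $M$, and the surface is non-orientable. If $u$ is a translation then $N\le F\le\Delta(p,q,r)$. The surface is then orientable and all its isometries preserve orientation, so $M$ realises $A$ in $\Delta(p,q,r)$ as well as in $\Delta[p,q,r]$. Thus both groups have the CARP. They have the FARP by~\cite[Theorem~3(a)]{Jon}, so they have the SARP.
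\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further consequences}\label{further}

The conditions in Theorem~\ref{main} have already been settled for many groups. Recall that a group is {\em SQ-universal\/} if every countable group embeds in one of its quotients.

\begin{coro}\label{examples}
{\rm(a)} Every countable SQ-universal group has the CARP.
\vskip2pt
{\rm(b)} A finitely generated linear group has the CARP if and only if it is not virtually solvable.
\vskip2pt
{\rm(c)} Every finitely generated Coxeter group which is not virtually abelian has the SARP, as does the mapping class group of each closed orientable surface of positive genus.
\vskip2pt
{\rm(d)} Every countable group is the group of covering transformations of some connected covering of a given connected second countable manifold if and only if the fundamental group of that manifold has a non-abelian free subgroup.
\end{coro}

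\begin{proof}
Part (a) holds because a free subgroup of a quotient lifts to a free subgroup. Part (b) follows from the Tits alternative~\cite{Tit}: such a group is either virtually solvable or has a non-abelian free subgroup. In (c), each of these Coxeter groups has a subgroup of finite index mapping onto a non-abelian free group~\cite{MV}, and hence satisfies both conditions of Theorem~\ref{main}. The mapping class groups satisfy the condition in Theorem~\ref{main}(a) by~\cite{MR}, and they contain non-abelian free groups generated by powers of Dehn twists. Part (d) follows from Example~2 of \S\ref{permcats}, since the fundamental group is countable.
\end{proof}

\begin{rema}
Neither of the FARP and the CARP implies the other, even for finitely generated groups. The group ${\rm SL}_3(\mathbb Z)$ has the CARP by Corollary~\ref{examples}(b). By the congruence subgroup property~\cite{BLS}, the non-abelian composition factors of its finite quotients are groups ${\rm PSL}_3(l)$ with $l$ prime, so by Lemma~\ref{linear} it does not have the FARP. On the other hand, B.~H.~Neumann's two-generator groups~\cite{Neu} map onto infinitely many alternating groups, so they have the FARP. They are extensions of locally finite groups by cyclic groups, so they do not have the CARP.
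\end{rema}

Theorem~\ref{finite} also applies to field extensions. The {\em weak inverse Galois problem\/} for a field $k$ asks whether every finite group is isomorphic to $\Aut(L/k)$ for some finite separable extension $L$ of $k$, not necessarily normal. Legrand and Paran~\cite{LP} gave a positive answer for Hilbertian fields, and Deschamps and Legrand~\cite{DL} did so for various other fields.

\begin{coro}
The weak inverse Galois problem for $k$ has a positive answer if and only if every finite group is a Galois group over some finite separable extension of $k$.
\end{coro}

\begin{proof}
If $A=\Aut(L/k)$ then $L$ is a Galois extension, with group $A$, of the fixed field of $A$. Conversely, if $\Alt(n)$ is a Galois group over a finite separable extension of $k$, then by taking a normal closure we see that it is a section of the group $G$ of a finite Galois extension of $k$. Given $A$, choose $n\ge n_0$ and $M\le G$ as in Theorem~\ref{finite}. The fixed field $L$ of $M$ satisfies $\Aut(L/k)\cong N_G(M)/M\cong A$.
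\end{proof}

\begin{rema}
Theorem~\ref{main}(b) gives the CARP for an uncountable group $\Gamma$ if it has a free subgroup of rank $|\Gamma|$. We do not know whether every uncountable group with a non-abelian free subgroup has the CARP. This question does not arise for maps, hypermaps or coverings of second countable manifolds, where the parent groups are countable.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
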